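\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\keyterm}[1]{\textbf{#1}}
\newcommand{\tld}[1]{\widetilde{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\WP}{\mathbb{WP}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{The 14th case VHS via an affine hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

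\begin{abstract}
Clingher, Doran, Lewis, Novoseltsev and Thompson realized the last of the fourteen Doran-Morgan variations of Hodge structure in the cohomology of a family of nodal Calabi-Yau complete intersections. We give a short proof of their theorem that can be checked by hand. A monomial change of coordinates exhibits each threefold in the family as the union of the affine hypersurface $y^2+xy+x^3=s+\xi/s+t+\xi/t$ and finitely many rational surfaces. This hypersurface has third Betti number six and trivial class group. The theorem follows from these facts and one period integral.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Doran and Morgan \cite{DM06} studied the polarized integral variations of Hodge structure of weight $3$ and type $(1,1,1,1)$ over $\PP^1\setminus\{0,1,\infty\}$ whose monodromy is irreducible, maximally unipotent at $0$, and unipotent of rank one at $1$. They showed that such a variation is determined by its monodromy, that the real monodromy representation is determined by the characteristic polynomial at $\infty$, and that fourteen polynomials occur \cite[Section 2]{DM06}. The \keyterm{14th case}, for which they had no geometric example, is the one with polynomial $T^4-T^2+1$.

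An example was found by Clingher, Doran, Lewis, Novoseltsev and Thompson \cite{CDLNT16}. Following \cite{KKRS05}, they start from the Batyrev-Borisov mirror $Y$ of a $(2,12)$ complete intersection in a blow-up of $\WP(1,1,1,1,4,6)$. Its equations have two parameters, and setting one of them to zero gives a family of singular threefolds $Y_1$. We recall the definition in Section \ref{sect:toric}, and call the remaining parameter $\xi$. The purpose of this paper is to give a simpler proof of their main theorem, in the following form.

\begin{theorem}\label{thm:main}
For every $\xi$ in $B=\CC\setminus\{0,12^{-6}\}$, the threefold $Y_1$ is factorial and is smooth apart from two nodes. For $i\neq3$, the group $H^i(Y_1)$ is a pure Hodge structure of weight $i$, whereas
\begin{align*}
\Gr^W_kH^3(Y_1)&=0\quad\text{for } k\neq2,3,\\
\dim W_2H^3(Y_1)&=2.
\end{align*}
The spaces $\Gr^W_3H^3(Y_1)$ form a polarized variation of Hodge structure over $B$, of weight $3$ and type $(1,1,1,1)$. In the coordinate $z=12^6\xi$, it is the 14th case.
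\end{theorem}

The proof in \cite{CDLNT16} obtains the singularities of $Y_1$ and the Hodge numbers of $Y$ by computer. It then uses a fibration of $Y_1$ by lattice polarized K3 surfaces, and a fibrewise Nikulin involution, to build a second threefold with a single node. Smoothing theory shows that this threefold is factorial, and a second Nikulin involution carries the conclusion back to $Y_1$. We know of no other proof. Later work realizes the hypergeometric equation of the 14th case in other ways: Doran and Malmendier \cite{DM19} obtain it by an iterated twist construction, and Abdelraouf and Gugiatti \cite{AG26} treat all irreducible hypergeometric local systems defined over the rationals by means of hypersurfaces in tori, under a monodromy assumption in odd dimensions greater than one.

Our proof uses no computer calculation, no K3 surfaces and no information about the smoothing $Y$, and it takes only the definition of $Y_1$ from \cite{CDLNT16}. The key observation is that the variables separate in a suitable toric chart, where $Y_1$ becomes the hypersurface
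\begin{equation}\label{eq:U}
U=\Big\{\,y^2+xy+x^3=s+\frac{\xi}{s}+t+\frac{\xi}{t}\,\Big\}\subset\CC^2\times(\CC^*)^2 .
\end{equation}
The difference of the two sides has $2\cdot2\cdot2=8$ critical points. Two of them are the nodes, and the other six give $b_3(U)=6$. The two sides also define non-isogenous elliptic fibrations, which is why $U$ has trivial class group, and why each node contributes one class of weight $2$. The complement of $U$ is a union of rational surfaces, so at most $6-2=4$ dimensions are left in weight $3$. A single period then accounts for all four.

The tools that we apply to \eqref{eq:U} are known. The count of cycles is that of Broughton \cite{Bro88} for tame polynomials. The description of divisors follows Schoen's work on fibre products of elliptic surfaces \cite{Sch88}; such products are used to study motives of type $(1,1,1,1)$ in \cite{GvS23} and \cite{PP25}. A stratification of the toric boundary like ours appears in \cite{BCM15}. The period is computed as in \cite{BvS95}, and identifying a local system from its rank and one period is a standard device (compare \cite[Section 4]{AG26}). Finally, \eqref{eq:U} may be viewed as a threefold analogue of Inose's equation for K3 surfaces with two fibres of type $II^*$ \cite{Ino78}.
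\medskip

We proceed as follows. Section \ref{sect:toric} defines $Y_1$ and fixes notation. In Section \ref{sect:model} we derive the model \eqref{eq:U} and examine its complement; the outcome is Proposition \ref{prop:model}. Section \ref{sect:U} computes the third Betti number and the class group of $U$. Section \ref{sect:hodge} deduces Proposition \ref{prop:MHS} and Theorem \ref{thm:VHS}, which complete the proof of Theorem \ref{thm:main}. Homology and cohomology have rational coefficients unless stated otherwise.

\section{Toric Background and Notation}\label{sect:toric}

\subsection{The Complete Intersections}

Let $M$ and $N$ be dual lattices of rank $5$. We write elements of $M$ as Laurent monomials in a basis $s,t,w,x,y$, and elements of $N_\RR$ as $n=(n_s,n_t,n_w,n_x,n_y)$. Let $\Delta\subset M_\RR$ be the reflexive polytope whose polar $\Delta^\circ$ has the following vertices:
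\begin{equation}\label{eq:vertices}
\begin{array}{c|rrrrrrrrrr}
 &v_0&v_1&v_2&v_3&v_4&v_5&v_6&v_7&v_8&v_9\\ \hline
s& 1&-1&-1&1& 6&-6&-6& 6&0&0\\
t&-1& 1&-1&1&-6& 6&-6& 6&0&0\\
w& 0& 0& 0&2&-6&-6&-6& 6&0&0\\
x& 0& 0& 0&0&-2&-2&-2&-2&1&0\\
y& 0& 0& 0&0&-3&-3&-3&-3&0&1
\end{array}
\end{equation}
This is the polytope of \cite[Section 3.1]{CDLNT16}, with the same numbering of vertices. In the coordinates used there, our basis of $M$ is
\begin{gather*}
s=(1,0,1,2,3),\qquad t=(0,1,1,2,3),\qquad w=(0,0,1,2,3),\\
x=(0,0,0,1,1),\qquad y=(0,0,0,1,2).
\end{gather*}

The nef-partition $\{v_0,\dots,v_3\}\sqcup\{v_4,\dots,v_9\}$ gives a Minkowski decomposition $\Delta=\Delta_0+\Delta_1$, and two line bundles on the toric variety $X_\Delta$ whose product is anticanonical \cite{BB96}. With $y_i$ the homogeneous coordinate of $v_i$, the family $Y$ is defined by the sections
\begin{align*}
g_0&=y_0^2y_4^{12}+y_1^2y_5^{12}+y_0y_1y_2y_3,\\
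g_1&=y_9^2+y_4y_5y_6y_7y_8y_9+y_8^3+y_3^2y_7^{12}+\xi_0y_2^2y_6^{12}+\xi_1(y_4y_5y_6y_7)^6,
\end{align*}
where $g_i$ has one term for each vertex of $\Delta_i$ and for the origin. The rows of \eqref{eq:vertices} express $s,t,w,x,y$ as monomials in the $y_i$. Reading them off, we find $g_0/(y_0\cdots y_3)=f_0/w$ and $g_1/(y_4\cdots y_9)=f_1/(xy)$, where
\begin{equation}\label{eq:f}
f_0=s+t+w,\qquad f_1=y^2+xy+x^3+w+\xi_0\frac{w}{st}+\xi_1 .
\end{equation}
Thus $\Delta_i$ is a translate of the convex hull of the monomials of $f_i$.

Fix any maximal projective crepant subdivision $\Sigma$ of the normal fan of $\Delta$. It is the fan over a triangulation of $\partial\Delta^\circ$ that uses every lattice point, and its toric variety $X$ is projective. All cones of $\Sigma$ of dimension at most $3$ are smooth \cite[Section 2.2]{Bat94}.

\begin{definition}
The threefold $Y_1\subset X$ is the common zero locus of the pull-backs of $g_0$ and $g_1$, for $\xi_1=0$ and $\xi_0=\xi\in B$.
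\end{definition}

\subsection{Restriction to Torus Orbits}

A vector $n\in N_\RR$ assigns a weight to each monomial. We say that a monomial of $f_i$ \keyterm{leads} at $n$ if no monomial of $f_i$ has smaller weight. Here $1$ counts as a monomial of $f_1$, since it corresponds to a vertex of $\Delta_1$, although its coefficient $\xi_1$ is now zero.

Two vectors lie in the relative interior of the same cone of the normal fan of $\Delta$ exactly when they have the same leading monomials in $f_0$ and in $f_1$. If $n$ is in the relative interior of $\sigma\in\Sigma$, then dividing each $f_i$ by a leading monomial gives the equations of $Y_1$ in the affine chart of $\sigma$. Restricting these equations to the orbit $O_\sigma$ deletes precisely the terms that do not lead.

\section{The Affine Model}\label{sect:model}

\subsection{Separating the Variables}\label{subsect:separating}

The leading monomials are exactly $s,t$ in $f_0$ and $1$ in $f_1$ when
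\[
n_s=n_t,\qquad n_w>\max(0,2n_s),\qquad n_x>0,\qquad n_y>0 .
\]
These conditions describe the relative interior of $\kappa=\Cone(v_2,v_3,v_8,v_9)$, which is therefore a cone of the normal fan. Put $v=\frac12(v_2+v_3)=(0,0,1,0,0)$ and
\[
\tau=\Cone(v,v_8,v_9),\qquad \sigma_j=\Cone(v_j,v,v_8,v_9)\quad(j=2,3).
\]
The cones $\sigma_2$ and $\sigma_3$ are smooth and their union is $\kappa$. So the only lattice points of the tetrahedron $v_2v_3v_8v_9$ are its vertices and the midpoint $v$ of one edge. Just one triangulation uses all five, and hence $\sigma_2$, $\sigma_3$ and $\tau$ belong to $\Sigma$. (The nodes are located in \cite[Section 5.2]{CDLNT16} using the chart of $\sigma_2$, in other coordinates.)

The chart of $\tau$ is $(\CC^*)^2\times\CC^3$, with coordinates $(s,t;w,x,y)$, and in it $Y_1$ is given by $f_0=f_1=0$. Substituting $w=-s-t$ identifies this open subset of $Y_1$ with the hypersurface $U$ of \eqref{eq:U}. We write $A=\CC^2\times(\CC^*)^2$ and $U=\{\Phi=0\}\subset A$, where $\Phi=F-G$ and
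\begin{align*}
F(x,y)&=y^2+xy+x^3=\Big(y+\frac x2\Big)^2+x^3-\frac{x^2}{4},\\
G(s,t)&=s+\frac\xi s+t+\frac\xi t=(s+t)\Big(1+\frac{\xi}{st}\Big).
\end{align*}
Note that $U$ is irreducible, because a cubic polynomial in $x$ is not a square.

The function $F$ has two critical points, at $x=0$ and $x=\frac16$, with values $0$ and $-\frac1{432}$. The function $G$ has four, at $s^2=t^2=\xi$, with values $0$, $0$ and $\pm4\sqrt\xi$. All are nondegenerate, so $\Phi$ has eight nondegenerate critical points. Since $\xi\neq12^{-6}$ we have $\pm4\sqrt\xi\neq-\frac1{432}$, and exactly two of the eight lie on $U$. The singular locus of $U$ is therefore the pair of nodes
\[
P=\{x=y=0,\ s=-t=\pm\sqrt\xi\}.
\]

\subsection{The Boundary}

It remains to look at the orbits outside the chart of $\tau$. There are many, but they can be handled together.

\begin{lemma}\label{lemma:boundary}
Suppose that $\sigma\in\Sigma$ is not a face of $\tau$ and that $Y_1\cap O_\sigma$ is nonempty. Then $Y_1\cap O_\sigma$ is a rational variety of dimension at most $2$. At each of its points $X$ is smooth, and the two equations of $Y_1$ have independent differentials.
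\end{lemma}

\begin{proof}
Take $n$ in the relative interior of $\sigma$, so that $n\notin\tau$. At least two monomials of $f_0$ lead at $n$, since $Y_1$ meets $O_\sigma$.

Suppose first that $1$ is the only leading monomial of $f_1$. Then $n_w>0$ and $n_w>n_s+n_t$, so $w$ cannot lead in $f_0$. Hence $s$ and $t$ lead, $n$ is in the relative interior of $\kappa$, and $\sigma$ is $\sigma_2$ or $\sigma_3$. Both charts are $\CC^*\times\CC^4$, with coordinates $(u;p,q,x,y)$, where $u=t/s$. The coordinates $p,q$ and the equations $f_0/s=f_1=0$ are
\[
\begin{array}{llll}
\sigma_2\colon&(p,q)=(1/s,\,w),&1+u+pq=0,&F+q(1+\xi p^2/u)=0,\\[2pt]
\sigma_3\colon&(p,q)=(t,\,w/st),&1+u+pq=0,&F+q(\xi+p^2/u)=0.
\end{array}
\]
In each case $Y_1\cap O_\sigma$ is the point $(-1;0,0,0,0)$, where the differentials are $du$ and a nonzero multiple of $dq$.

Now suppose that some monomial of $f_1$ other than $1$ leads. We may then disregard the monomial $1$. Dividing the monomials of $f_0$ by $w$ and those of $f_1$ by $xy$ gives six nontrivial ratios, which generate $M$ and satisfy
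\[
\frac sw\cdot\frac tw\cdot\frac{w}{xy}\cdot\frac{w/st}{xy}\cdot\Big(\frac{x^3}{xy}\Big)^4\Big(\frac{y^2}{xy}\Big)^6=1 .
\]
So omitting any one of the first four ratios leaves a basis of $M$. The four corresponding monomials, namely $s,t$ in $f_0$ and $w,w/st$ in $f_1$, cannot all lead. Indeed, this would give $n_s=n_t=0$ and $0\leqslant n_w\leqslant\min(0,3n_x,2n_y)$, and so $n\in\tau$.

Discard one of these four that does not lead, and divide the remaining monomials of each $f_i$ by a leading one, in place of $w$ or $xy$. This change is unimodular, so the five nontrivial ratios still form a basis of $M$. Those that come from leading monomials lie in $\sigma^\perp$, and therefore extend to a basis of $M\cap\sigma^\perp$, that is, to coordinates on the torus $O_\sigma$. In these coordinates $Y_1\cap O_\sigma$ is cut out by two linear equations with nonzero constant terms, in disjoint sets of variables. Being nonempty, it is rational of codimension $2$ in $O_\sigma$, and the two differentials are independent. Finally, $\dim O_\sigma\geqslant2$ gives $\dim\sigma\leqslant3$, so $X$ is smooth along $O_\sigma$.
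\end{proof}

Every component of $Y_1$ has dimension at least $3$, so the lemma shows that $U$ is dense in $Y_1$. As $U$ is affine, its complement has pure codimension one. We have proved:

\begin{proposition}\label{prop:model}
$Y_1$ is an irreducible projective threefold in the smooth locus of $X$, and its only singularities are the two nodes $P\subset U$. The complement $Y_1\setminus U$ is a finite union of rational surfaces.
\end{proposition}

\section{Cycles and Divisors}\label{sect:U}

\subsection{The Third Betti Number}

The six critical points of $\Phi$ that lie off $U$ determine the homology of $U$.

\begin{lemma}\label{lemma:betti}
$b_3(U)=6$.
\end{lemma}

\begin{proof}
Give $A$ the complete metric $|dx|^2+|dy|^2+|ds/s|^2+|dt/t|^2$. On $A\setminus U$ the gradient of $|\Phi|$ has length $\|d\Phi\|$, where
\[
\|d\Phi\|^2=|y+3x^2|^2+|2y+x|^2+|s-\xi/s|^2+|t-\xi/t|^2 .
\]
This is a proper function on $A$. Choose $\varepsilon>0$ smaller than the moduli of the nonzero critical values of $\Phi$, and put $A_\varepsilon=\{|\Phi|\leqslant\varepsilon\}$.

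On $A_\varepsilon$ we have $\|d\Phi\|\geqslant c|\Phi|^{1/2}$ for some $c>0$. This holds near $P$ because the critical points are nondegenerate, and elsewhere because $\|d\Phi\|$ is bounded below. The descending gradient line of $|\Phi|$ from a point with $|\Phi|=r\leqslant\varepsilon$ therefore reaches $U$ after length at most $2\sqrt r/c$. This bound is uniform, so these lines define a deformation retraction of $A_\varepsilon$ onto $U$.

Outside $A_\varepsilon$ the function $|\Phi|$ has six critical points. They are nondegenerate of index $4$, since $\log|\Phi|$ is locally the real part of a holomorphic Morse function. On a complete manifold, the usual cell attachment theorem of Morse theory holds for functions whose gradient is bounded away from zero outside a compact set \cite{Pal63}. Up to homotopy, $A$ is thus obtained from $U$ by attaching six $4$-cells. As $A$ is homotopy equivalent to a $2$-torus, $H_3(U)\cong H_4(A,U)$ has dimension $6$.
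\end{proof}

\subsection{The Class Group}

Next we regard $U$ as a fibre product of two elliptic fibrations, in the manner of \cite{Sch88}. Note that $U$ is normal, being a hypersurface with isolated singularities.

\begin{lemma}\label{lemma:class}
$\Cl(U)=0$. In particular, $Y_1$ is factorial.
\end{lemma}

\begin{proof}
Let $\pi\colon U\to\CC$ be the common value of $F$ and $G$. Its fibre over $\lambda$ is the product of the curves $C_\lambda=\{F=\lambda\}\subset\CC^2$ and $C'_\lambda=\{G=\lambda\}\subset(\CC^*)^2$. The first is a Weierstrass cubic. It is always integral, and is smooth unless $\lambda\in\{0,-\frac1{432}\}$. Setting $r=t(s-\xi/s)$ identifies the second with
\[
r^2=\big(t^2-(\lambda+2\sqrt\xi)t+\xi\big)\big(t^2-(\lambda-2\sqrt\xi)t+\xi\big),\qquad t\neq0 .
\]
The two factors have no common root, and their discriminants are $\lambda(\lambda\pm4\sqrt\xi)$. Hence $C'_\lambda$ is integral for $\lambda\neq0$ and has genus one for general $\lambda$. Its $j$-invariant has poles at $\lambda=\pm4\sqrt\xi$, where exactly two branch points collide.

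Let $C$ and $C'$ be the generic curves, over $K=\CC(\lambda)$. Their smooth completions $E$ and $E'$ have $K$-points at infinity, so they are elliptic curves. At one or both of $\lambda=\pm4\sqrt\xi$, the curve $E$ has good reduction and $E'$ does not. Isogenous elliptic curves have the same places of good reduction \cite[Corollary VII.7.2]{Sil09}, so the last summand vanishes in the standard decomposition (see \cite[Corollary 6.3]{Mil86})
\[
\Pic(E\times_KE')\cong\Pic(E)\oplus\Pic(E')\oplus\Hom_K(E,E').
\]
It follows that $\Pic(C\times_KC')$ is generated by pull-backs from $C$ and $C'$. But the coordinate rings of $C$ and $C'$ are localizations of the unique factorization domains $\CC[x,y]$ and $\CC[s^{\pm1},t^{\pm1}]$. So the generic fibre of $\pi$ has trivial class group, and $\Cl(U)$ is generated by components of closed fibres.

For $\lambda\neq0$ the fibre is integral, and is the divisor of $\pi-\lambda$. The fibre over $0$ is the union of the zero schemes of $s+t$ and $st+\xi$. Each of these is isomorphic to $C_0\times\CC^*$, and so is integral. Thus every component of a fibre is principal and $\Cl(U)=0$. The last assertion follows because $Y_1$ is smooth outside $U$.
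\end{proof}

\section{Hodge Structures}\label{sect:hodge}

\subsection{The Weight Filtration}

Let $\tld Y_1\to Y_1$ and $\tld U\to U$ be the blow-ups of $P$. Both $\tld Y_1$ and $\tld U$ are smooth. The exceptional locus $Q=Q_1\sqcup Q_2$ consists of two copies of $\PP^1\times\PP^1$, with normal bundles of bidegree $(-1,-1)$. We use three general facts of mixed Hodge theory.
\begin{enumerate}
\item[(a)] The blow-up gives an exact sequence of mixed Hodge structures
\[
\cdots\to H^{i-1}(Q)\to H^i(Y_1)\to H^i(\tld Y_1)\oplus H^i(P)\to H^i(Q)\to\cdots,
\]
and likewise for $U$ \cite[Corollary-Definition 5.37]{PS08}.
\item[(b)] If $V$ is a Zariski open subset of a smooth projective variety $\overline V$, and $Z\subset V$ is smooth and projective, then $H^i(V)$ and $H^i(\overline V)$ have the same image in $H^i(Z)$ \cite[Corollaire 3.2.18]{Del71}.
\item[(c)] If moreover $\overline V\setminus V$ is a divisor, whose components have resolutions $D_j$, then the kernel of $H^i(\overline V)\to H^i(V)$ is the sum of the Gysin images of the groups $H^{i-2}(D_j)$ \cite[Corollaire 8.2.8]{Del74}.
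\end{enumerate}

\begin{proposition}\label{prop:MHS}
For $i\neq3$, the group $H^i(Y_1)$ is pure of weight $i$. The only weights of $H^3(Y_1)$ are $2$ and $3$, and $\dim W_2H^3(Y_1)=2$. Moreover, $\Gr_3^WH^3(Y_1)\cong H^3(\tld Y_1)$, and this space has dimension at most $4$.
\end{proposition}

\begin{proof}
The odd cohomology of $Q$ vanishes, $H^0(P)\to H^0(Q)$ is bijective, and the restrictions of $[Q_1]^2$ and $[Q_2]^2$ span $H^4(Q)$. By (a), for $i\neq3$ the group $H^i(Y_1)$ embeds in $H^i(\tld Y_1)\oplus H^i(P)$, and so is pure of weight $i$.

Let $R$ be the cokernel of $H^2(\tld Y_1)\to H^2(Q)$, which is pure of weight $2$. By (b), it is also the cokernel of $H^2(\tld U)\to H^2(Q)$. So (a) gives exact sequences
\begin{gather}
0\to R\to H^3(Y_1)\to H^3(\tld Y_1)\to0,\label{eq:seqY}\\
0\to R\to H^3(U)\to H^3(\tld U)\to0.\label{eq:seqU}
\end{gather}
By \eqref{eq:seqY}, the only graded pieces of $H^3(Y_1)$ are $W_2=R$ and $\Gr^W_3=H^3(\tld Y_1)$.

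We now compute $R$. Since $H^2(Q)$ has type $(1,1)$ and polarizable Hodge structures are semisimple, the image of $H^2(\tld Y_1)$ in $H^2(Q)$ is the image of its rational $(1,1)$-classes. By the Lefschetz theorem, it is spanned by restrictions of divisor classes. These restrictions factor through $\Pic(\tld U)$, which is generated by $Q_1$ and $Q_2$, because $\Cl(\tld U\setminus Q)=\Cl(U)=0$ by Lemma \ref{lemma:class}. The image is thus spanned by the classes of the two normal bundles, and $\dim R=4-2=2$.

Lemma \ref{lemma:betti} and \eqref{eq:seqU} now give $b_3(\tld U)=4$. The components of $\tld Y_1\setminus\tld U$ are rational surfaces by Proposition \ref{prop:model}, so their resolutions have $H^1=0$. By (c), $H^3(\tld Y_1)$ embeds in $H^3(\tld U)$.
\end{proof}

\subsection{Periods and Monodromy}

Now let $\xi$ vary in $B$. Near either node, the functions $x$, $y$, $\alpha=s+t$ and $\beta=1+\xi/st$ are local coordinates on $A$. In them the equation of $U$ is $F(x,y)=\alpha\beta$, which does not involve $\xi$. At all other points the equations of $Y_1$ have independent differentials. Blowing up the curve of nodes in the total space therefore gives a smooth projective family over $B$ with fibres $\tld Y_1$. Hence the spaces $\Gr^W_3H^3(Y_1)\cong H^3(\tld Y_1)$ form a polarized variation of Hodge structure of weight $3$.

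By adjunction, the residue of
\[
\frac{w}{f_0}\cdot\frac{xy}{f_1}\cdot\frac{ds\wedge dt\wedge dw\wedge dx\wedge dy}{stwxy}
\]
is a nowhere vanishing $3$-form $\omega$ on $Y_1\setminus P$, depending holomorphically on $\xi$. It extends to $\tld Y_1$, as nodes are canonical singularities. Every regular function on $Y_1\setminus P$ is constant, so $\omega$ spans $H^{3,0}(\tld Y_1)$. On $U$ it is, up to sign, the residue of
\[
\Omega=\frac{dx\wedge dy\wedge ds\wedge dt}{st\,(F-G)} .
\]

\begin{lemma}\label{lemma:period}
Near any sufficiently small $\xi\neq0$, some period of $\omega$ is a nonzero constant multiple of
\[
\varpi(\xi)=\sum_{m\geqslant0}\frac{(2m)!\,(12m)!}{(m!)^4\,(4m)!\,(6m)!}\,\xi^m .
\]
\end{lemma}

\begin{proof}
Let $\Gamma\subset A$ be the torus $|x|=2^{-4}$, $|y|=2^{-6}$, $|s|=|t|=2^{-14}$, and take $0<|\xi|<2^{-28}$. Put $a=x^2/y$ and $b=y/x$, so that $F=xy(1+a+b)$ and $xy=a^2b^3$. On $\Gamma$ we have $|a|=|b|=\frac14$, so $|F|\geqslant2^{-11}$, while $|G|<2^{-12}$. In particular, $\Gamma$ is disjoint from $U$.

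In Leray's exact sequence
\[
H_3(U\setminus P)\xrightarrow{\ \mathrm{tube}\ }H_4(A\setminus U)\longrightarrow H_4(A\setminus P),
\]
the last group equals $H_4(A)=0$. So $\Gamma$ is homologous to the tube over a $3$-cycle $\gamma$ in $U\setminus P\subset\tld Y_1$. By compactness, this remains true when $\gamma$ is transported to nearby values of $\xi$. The residue formula then gives $2\pi i\int_\gamma\omega=\pm\int_\Gamma\Omega$.

Write $[\,\cdot\,]_0$ for the constant term of a Laurent expansion on $\Gamma$. Expanding $\Omega$ in powers of $G/F$, we get
\[
\frac1{(2\pi i)^4}\int_\Gamma\Omega=\sum_{k\geqslant0}\Big[(s+t)^k\Big(1+\frac{\xi}{st}\Big)^k\Big]_0\,\Big[\frac{1}{a^{2k}b^{3k}(1+a+b)^{k+1}}\Big]_0 .
\]
The first factor is zero for odd $k$, and is $\binom{2m}{m}^2\xi^m$ for $k=2m$. The second is $(-1)^k\frac{(6k)!}{k!\,(2k)!\,(3k)!}$. The sum is therefore $\varpi(\xi)$.
\end{proof}

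\begin{theorem}\label{thm:VHS}
The variation of Hodge structure $\Gr^W_3H^3(Y_1)$ over $B$ has type $(1,1,1,1)$, and in the coordinate $z=12^6\xi$ it is the 14th case.
\end{theorem}

\begin{proof}
The ratio of successive coefficients of $\varpi$ shows that it is annihilated by the hypergeometric operator
\[
L=\theta^4-z\big(\theta+\tfrac1{12}\big)\big(\theta+\tfrac5{12}\big)\big(\theta+\tfrac7{12}\big)\big(\theta+\tfrac{11}{12}\big),\qquad\theta=z\frac{d}{dz}.
\]
The monodromy $T_0,T_1,T_\infty$ of such an operator is classical \cite[Sections 2 and 3]{BH89}. It is irreducible, because no exponent at $\infty$ is an integer. The transformation $T_0$ is maximally unipotent, $T_1-1$ has rank one, and the eigenvalues of $T_\infty$ are the primitive twelfth roots of unity. So $T_\infty$ has characteristic polynomial $T^4-T^2+1$, and $T_1$ is unipotent since its determinant is $1$.

Fix a small $\xi\neq0$, and consider the map $\gamma\mapsto\int_\gamma\omega$ from $H_3(\tld Y_1,\CC)$ to germs of holomorphic functions at $\xi$. It carries monodromy to analytic continuation. By Lemma \ref{lemma:period}, its image contains $\varpi$ and all the continuations of $\varpi$ along loops in $B$. By irreducibility, these span the four-dimensional solution space of $L$. But $b_3(\tld Y_1)\leqslant4$ by Proposition \ref{prop:MHS}. Hence $b_3(\tld Y_1)=4$, and the map is an isomorphism onto the solution space.

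Since $h^{3,0}(\tld Y_1)=1$, the Hodge numbers are $(1,1,1,1)$. By Poincar\'e duality, the local system $H^3(\tld Y_1,\CC)$ has the monodromy of $L$. The properties of this monodromy listed above are those that characterize the 14th case.
\end{proof}

Theorem \ref{thm:main} is the combination of Proposition \ref{prop:model}, Lemma \ref{lemma:class}, Proposition \ref{prop:MHS} and Theorem \ref{thm:VHS}.

\begin{remark}
There is no ambiguity in the integral structure. By \cite[Theorem 2.1]{DM06}, the real representation of the 14th case has a basis on which $T_0-1$ acts by $e_1\mapsto e_2\mapsto e_3\mapsto e_4\mapsto0$, and in which $(T_1-1)e_4=-e_1$. Scale an invariant lattice so that it meets $\RR e_4$ in $\ZZ e_4$. It then contains every $e_i$, and applying $(T_0-1)^k$ for $k=3,2,1,0$ in turn shows that each of its vectors has integer coordinates. So the invariant lattice is unique up to scale, and $H^3(\tld Y_1,\ZZ)$ modulo torsion realizes the 14th case over $\ZZ$.
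\end{remark}

\begin{thebibliography}{CDLNT16}

\bibitem[AG26]{AG26}
A.~Abdelraouf and G.~Gugiatti, \emph{Geometric realisation of hypergeometric local systems}, arXiv:2602.14204.

\bibitem[Bat94]{Bat94}
V.~V. Batyrev, \emph{Dual polyhedra and mirror symmetry for Calabi-Yau hypersurfaces in toric varieties}, J. Algebraic Geom. \textbf{3} (1994), 493--535.

\bibitem[BB96]{BB96}
V.~V. Batyrev and L.~A. Borisov, \emph{On Calabi-Yau complete intersections in toric varieties}, Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996, 39--65.

\bibitem[BCM15]{BCM15}
F.~Beukers, H.~Cohen and A.~Mellit, \emph{Finite hypergeometric functions}, Pure Appl. Math. Q. \textbf{11} (2015), 559--589.

\bibitem[BH89]{BH89}
F.~Beukers and G.~Heckman, \emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. \textbf{95} (1989), 325--354.

\bibitem[Bro88]{Bro88}
S.~A. Broughton, \emph{Milnor numbers and the topology of polynomial hypersurfaces}, Invent. Math. \textbf{92} (1988), 217--241.

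\bibitem[BvS95]{BvS95}
V.~V. Batyrev and D.~van Straten, \emph{Generalized hypergeometric functions and rational curves on Calabi-Yau complete intersections in toric varieties}, Comm. Math. Phys. \textbf{168} (1995), 493--533.

\bibitem[CDLNT16]{CDLNT16}
A.~Clingher, C.~F. Doran, J.~Lewis, A.~Y. Novoseltsev and A.~Thompson, \emph{The 14th case VHS via K3 fibrations}, Recent advances in Hodge theory, Cambridge Univ. Press, 2016; arXiv:1312.6433.

\bibitem[Del71]{Del71}
P.~Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[Del74]{Del74}
P.~Deligne, \emph{Th\'eorie de Hodge, III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem[DM06]{DM06}
C.~F. Doran and J.~W. Morgan, \emph{Mirror symmetry and integral variations of Hodge structure underlying one-parameter families of Calabi-Yau threefolds}, Mirror symmetry V, Amer. Math. Soc., 2006; arXiv:math/0505272.

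\bibitem[DM19]{DM19}
C.~F. Doran and A.~Malmendier, \emph{Calabi-Yau manifolds realizing symplectically rigid monodromy tuples}, Adv. Theor. Math. Phys. \textbf{23} (2019); arXiv:1503.07500.

\bibitem[GvS23]{GvS23}
V.~Golyshev and D.~van Straten, \emph{Congruences via fibered motives}, Pure Appl. Math. Q. \textbf{19} (2023).

\bibitem[Ino78]{Ino78}
H.~Inose, \emph{Defining equations of singular K3 surfaces and a notion of isogeny}, Proceedings of the International Symposium on Algebraic Geometry (Kyoto, 1977), Kinokuniya, 1978, 495--502.

\bibitem[KKRS05]{KKRS05}
A.~Klemm, M.~Kreuzer, E.~Riegler and E.~Scheidegger, \emph{Topological string amplitudes, complete intersection Calabi-Yau spaces and threshold corrections}, J. High Energy Phys. (2005), no.~5, 023.

\bibitem[Mil86]{Mil86}
J.~S. Milne, \emph{Jacobian varieties}, Arithmetic geometry, Springer, 1986, 167--212.

\bibitem[Pal63]{Pal63}
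R.~S. Palais, \emph{Morse theory on Hilbert manifolds}, Topology \textbf{2} (1963), 299--340.

\bibitem[PP25]{PP25}
E.~Pichon-Pharabod, \emph{Periods of fibre products of elliptic surfaces and the Gamma conjecture}, arXiv:2505.07685.

\bibitem[PS08]{PS08}
C.~A.~M. Peters and J.~H.~M. Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.

\bibitem[Sch88]{Sch88}
C.~Schoen, \emph{On fiber products of rational elliptic surfaces with section}, Math. Z. \textbf{197} (1988), 177--199.

\bibitem[Sil09]{Sil09}
J.~H. Silverman, \emph{The arithmetic of elliptic curves}, second edition, Springer, 2009.

\end{thebibliography}

\end{document}
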